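\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{titlepage}
\begin{center}
\Large{Mapping dissipative systems to Hamiltonian systems\\ with one extra coordinate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xing (J. Phys. A {\bf 43}, 375003 (2010)) proposed that every diffusion process with a steady state is the zero-mass limit of a charged particle in equilibrium with a harmonic bath. The construction needs an antisymmetric matrix to derive from a vector potential, which is a real constraint in three or more dimensions. We first show that the constraint can always be met by adding a single angular coordinate, whatever the dimension. The magnetic field is then the same for all systems, and the friction matrix is given by a quadrature. We then prove that every smooth, non-explosive stochastic differential equation in two or more dimensions with a smooth positive stationary density is a limit, in law on path space, of finite Hamiltonian systems in Gibbs equilibrium. The noise may be multiplicative or degenerate. Finally, we give a three-dimensional system with additive noise for which the original mapping fails in every gauge. One extra coordinate is therefore sufficient and, in general, necessary.
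\end{abstract}
\end{titlepage}

\section{Introduction}
The steady state of a system in thermal equilibrium is fixed by its Hamiltonian, and many exact relations follow from this fact. A system without detailed balance carries stationary currents and comes with no Hamiltonian. It is natural to ask whether it can nevertheless be represented as part of a larger system that is in equilibrium.

Graham and Eyink {\it et al.} expressed the stationary current of a diffusion process through an antisymmetric matrix \cite{Graham,Eyink}. This representation is now known to be complete under general conditions \cite{Ma,Barp}. Ao rewrote the dynamics as a balance of frictional, transverse and potential forces \cite{Ao,Yin}. Zhou and Li proved existence results for that decomposition, and showed that it is in general not unique from dimension three on \cite{Zhou}. Xing interpreted the transverse force as a Lorentz force and the friction as the effect of a harmonic bath. He concluded that a nonequilibrium steady state corresponds to the Gibbs state of a Hamiltonian system \cite{Xing}; see also \cite{Qian}.

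The two limits involved have been studied separately. Langevin equations have been derived from oscillator baths \cite{Zwanzig,Stuart,Ariel}, and the zero-mass limit has been proved for position-dependent friction and magnetic fields \cite{Hottovy,Herzog,Birrell}. These works start from a given mechanical system. For the inverse problem, Rancati {\it et al.} recently realized gradient diffusions with diagonal noise by oscillator baths \cite{Rancati}. Nonreciprocal forces, and magnetic fields with nonzero divergence, have been given Hamiltonian descriptions by doubling the number of variables \cite{Shi,Kupriyanov}. Chor {\it et al.} mapped systems with several temperatures to Hamiltonian curl forces, for which the steady state is not the Gibbs state \cite{Chor}.

A basic difficulty remains. A Lorentz force is Hamiltonian only if its field tensor is closed. This property is assumed in \cite{Xing}, but nothing in the decomposition enforces it. We know of no earlier work that decides whether the freedom in the decomposition can be used to achieve it.

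The present work settles this question and gives a mapping that holds in general. First, we show that one extra angular coordinate removes the difficulty in every dimension. Second, we prove convergence of the trajectories of finite Hamiltonian systems to the given process, with no growth conditions on the coefficients and no assumption on the rank of the noise. Third, we prove that the mapping without an extra coordinate is false in three dimensions. We then work out two examples and discuss what remains open.

\section{Theory}
We use units with $k_BT=1$, sum over repeated indices, and write $\mb a\wedge\mb b=\mb a\mb b^T-\mb b\mb a^T$. Consider the Ito equation
\begin{equation}
d\mb x=\mb G(\mb x)\,dt+\mb g(\mb x)\,d\mb W,\qquad \mb g\mb g^T=2\mb D,\qquad \mb x\in\R^n,\quad n\ge2, \label{sde}
\end{equation}
with generator $L=G_i\partial_i+D_{ij}\partial_i\partial_j$. Another interpretation of the noise only changes $\mb G$. We assume throughout that $\mb G$ and $\mb g$ are smooth, that solutions do not explode, and that there is a smooth stationary probability density $\rho=e^{-\phi}>0$. The stationary current
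\begin{equation}
J_i=\rho G_i-\partial_j(\rho D_{ij})
\end{equation}
is divergence free. For an antisymmetric matrix $\mb Q$, expanding the derivatives shows that
\begin{equation}
Lf=\rho^{-1}\partial_j\left[\rho(D_{ij}+Q_{ij})\partial_if\right]\ \mbox{for all }f
\quad\Longleftrightarrow\quad \partial_j(\rho Q_{ij})=J_i. \label{Q}
\end{equation}
The choice of a solution $\mb Q$ is called a gauge.

On the mechanical side, let a particle have position $\mb z=(\mb x,\mb y)$, where $\mb y$ consists of $k$ extra angles. It moves in the potential $\phi(\mb x)$, a vector potential $\mb A(\mb z)$, and a medium with symmetric positive definite friction matrix $\mb S(\mb z)$:
\begin{equation}
d\mb z=\mb v\,dt,\qquad m\,d\mb v=-(\nabla\phi+\mb M\mb v)\,dt+\sqrt{2\mb S}\,d\mb W, \label{langevin}
\end{equation}
where
\begin{equation}
\mb M=\mb S+\mb T,\qquad T_{ij}=\partial_jA_i-\partial_iA_j. \label{closed}
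\end{equation}
The zero-mass limit has the generator \cite{Yin,Hottovy}
\begin{equation}
L_Mf=\rho^{-1}\partial_j\left[\rho\,(M^{-1})_{ij}\,\partial_if\right], \label{LM}
\end{equation}
as we will also see in Sec.~\ref{sec:map}. We call a smooth pair $(\mb S,\mb A)$ a {\it realization with $k$ extra coordinates} if $L_Mf=Lf$ for every smooth function $f$ of $\mb x$ alone.

The mapping of \cite{Xing} is the case $k=0$, with $\mb M=(\mb D+\mb Q)^{-1}$. Eqn.~\ref{closed} then requires
\[
\partial_iT_{jl}+\partial_jT_{li}+\partial_lT_{ij}=0 .
\]
This holds automatically for $n=2$. For $n\ge3$ it is a nonlinear differential equation for the gauge.

\subsection{Flux decomposition}\label{sec:flux}
In this subsection and the next, $\mb D$ is positive definite, and the only property of the steady state that we use is $\nabla\cdot\mb J=0$. Put
\[
u=|\mb x|^2/2,\qquad \mb X=\mb D\nabla u .
\]
We show that there is a smooth vector field $\mb w$ for which
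\begin{equation}
\mb Q=\mb X\wedge\mb w \label{gauge}
\end{equation}
solves Eqn.~\ref{Q}. The construction is the homotopy formula of the Poincar\'e lemma, taken along a flow adapted to $\mb D$.

Let $\Phi_t$ be the flow of $-\mb X$, and $\Phi_t'$ its Jacobian matrix. On any ball centered at the origin, $d|\mb x|^2/dt=-2\mb x\cdot\mb D\mb x\le-c|\mb x|^2$ for some $c>0$. So $\Phi_t$ exists for $t\ge0$ and tends to zero exponentially, uniformly on the ball.

The matrix $\Phi_t'$ solves a linear equation whose coefficient tends uniformly to the negative definite matrix $-\mb D(0)$. The propagator of this equation from $t'$ to $t$ is therefore bounded by $Ce^{-c'(t-t')}$. Each higher derivative of $\Phi_t$ solves the same equation, with a source that is a sum of products of lower derivatives with bounded coefficients. By induction all derivatives of $\Phi_t$ decay exponentially on the ball.

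Now pull back the current,
\[
\mb J_t=\det(\Phi_t')\,(\Phi_t')^{-1}\,\mb J\circ\Phi_t .
\]
This is the pullback of a closed $(n-1)$-form. Hence $\nabla\cdot\mb J_t=0$ and $\partial_t\mb J_t=-\mathcal L\mb J_t$, with the Lie derivative
\[
\mathcal L\mb U=(\mb X\cdot\nabla)\mb U-(\mb U\cdot\nabla)\mb X+(\nabla\cdot\mb X)\mb U .
\]
The entries of $\det(\Phi_t')(\Phi_t')^{-1}$ are homogeneous polynomials of degree $n-1\ge1$ in those of $\Phi_t'$. Thus $\mb J_t$ and all its derivatives decay exponentially on balls, and
\begin{equation}
\mb U=\rho\,\mb w=-\int_0^\infty\mb J_t\,dt \label{w}
\end{equation}
defines a smooth field with $\nabla\cdot\mb U=0$ and $\mathcal L\mb U=-\mb J$. It follows that
\[
\partial_j(X_iU_j-U_iX_j)=X_i\nabla\cdot\mb U-(\mathcal L\mb U)_i=J_i ,
\]
as required. For $\mb D=\mb I$, Eqn.~\ref{w} reads $\rho\mb w=-\int_0^1s^{n-2}\mb J(s\mb x)\,ds$.

\subsection{One extra coordinate}\label{sec:lift}
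The advantage of Eqn.~\ref{gauge} is that its form survives matrix inversion. Write $(\mb D+\mb Q)^{-1}=\mb M_0=\mb S_0+\mb T_0$. The symmetric part $\mb S_0=\mb M_0\mb D\mb M_0^T$ is positive definite. The matrix $\tilde{\mb Q}=\mb D^{-1/2}\mb Q\mb D^{-1/2}$ is the wedge product of two vectors, so
\[
\tilde{\mb Q}^3=-\kappa\tilde{\mb Q},\qquad
\kappa=(\nabla u\cdot\mb D\nabla u)(\mb w\cdot\mb D^{-1}\mb w)-(\mb w\cdot\nabla u)^2\ge0 .
\]
Multiplication then confirms that
\begin{equation}
(\mb I+\tilde{\mb Q})^{-1}=\mb I+\frac{\tilde{\mb Q}^2-\tilde{\mb Q}}{1+\kappa}. \label{inverse}
\end{equation}
Therefore
\begin{equation}
\mb T_0=-\nabla u\wedge\mb h,\qquad \mb h=\frac{\mb D^{-1}\mb w}{1+\kappa}. \label{T0}
\end{equation}

This tensor need not be closed. We add one angle $y$, put $\gamma=1+\nabla u\cdot\mb S_0^{-1}\nabla u$, and define the $(n+1)\times(n+1)$ matrix
\begin{equation}
\mb M=\begin{pmatrix}\mb M_0&0\\0&0\end{pmatrix}
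+\gamma\begin{pmatrix}\mb h+\nabla u/\gamma\\1\end{pmatrix}
\begin{pmatrix}\mb h-\nabla u/\gamma\\1\end{pmatrix}^T. \label{M}
\end{equation}
Three properties have to be checked.

First, the Schur complement of the last diagonal entry of $\mb M$ is $\mb M_0$. So the upper left block of $\mb M^{-1}$ is $\mb D+\mb Q$. Since neither $\rho$ nor $\mb M$ depends on $y$, Eqns.~\ref{Q} and \ref{LM} give $L_Mf=Lf$ for $f=f(\mb x)$.

Second, the last term of Eqn.~\ref{M} contributes $\nabla u\wedge\mb h$ to the antisymmetric part of the upper left block. This cancels $\mb T_0$ and leaves
\[
\mb T=\begin{pmatrix}0&\nabla u\\-\nabla u^T&0\end{pmatrix},
\]
which is Eqn.~\ref{closed} with $\mb A=(0,\dots,0,-u)$.

Third, the symmetric part is
\begin{equation}
\mb S=\begin{pmatrix}\mb S_0-\nabla u\nabla u^T/\gamma&0\\0&0\end{pmatrix}
+\gamma\begin{pmatrix}\mb h\\1\end{pmatrix}\begin{pmatrix}\mb h\\1\end{pmatrix}^T. \label{S}
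\end{equation}
The Cauchy--Schwarz inequality gives $\nabla u\nabla u^T\le(\gamma-1)\mb S_0$. The block in the first term is thus at least $\mb S_0/\gamma$, and $\mb S$ is positive definite. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it If $\mb D$ is positive definite, Eqn.~\ref{sde} has a realization with one extra coordinate. The vector potential is $\mb A=(0,\dots,0,-|\mb x|^2/2)$ for every system, and the friction is given by Eqn.~\ref{S}.}

\subsection{Mapping}\label{sec:map}
The friction $\mb S$ is a smooth Riemannian metric on $Z=\R^n\times S^1$. By Nash's theorem \cite{Nash}, every such metric is induced by a smooth map into a Euclidean space whose dimension depends only on $n$. That is, there is a smooth vector-valued function $\mb a$ on $Z$ whose Jacobian matrix satisfies $\mb a'^T\mb a'=\mb S$. This exact and global statement replaces the local expansion used in \cite{Xing}.

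Fix a time interval $[0,\tau]$. We take a bath of Zwanzig's form \cite{Zwanzig}, with equally spaced frequencies as in \cite{Stuart}:
\begin{equation}
\mathcal H=\frac{|\mb p_x|^2+(p_y+|\mb x|^2/2)^2}{2m}+\phi(\mb x)
+\frac12\sum_{j=1}^N\left(|\boldsymbol\pi_j|^2+|\mb Y_j|^2\right), \label{H}
\end{equation}
\[
\mb Y_j=\omega_j\mb b_j-\sqrt{2/\tau}\;\mb a(\mb z),\qquad \omega_j=(j-\tfrac12)\pi/\tau .
\]
Here $(\mb b_j,\boldsymbol\pi_j)$ are the canonical variables of the bath, and there is no sum over $j$ in $\mb Y_j$. In the Gibbs state $\propto e^{-\mathcal H}$, the variables $\mb x$, $y$, $\sqrt m\,\mb v=(\mb p-\mb A)/\sqrt m$, $\mb Y_j$ and $\boldsymbol\pi_j$ are independent. The first has density exactly $\rho$, the second is uniform, and the others are standard Gaussian.

\medskip\noindent{\bf Result 2.} {\it Let $\mb D$ have any rank. There is a sequence of Hamiltonians of the form \ref{H}, differing only in $m$, $N$ and $\mb a$, with the following property. If the initial state is drawn from the Gibbs distribution, then $\mb x(\cdot)$ converges in law in $C([0,\tau],\R^n)$ to the stationary solution of Eqn.~\ref{sde}. If the Gibbs density is multiplied by $\rho_0(\mb x)/\rho(\mb x)$, where $\rho_0$ is any probability density, the limit is the solution with initial density $\rho_0$. For positive definite $\mb D$ one may keep $\mb a$ fixed, and let first $N\to\infty$ and then $m\to0$.}
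\medskip

We prove this first for positive definite $\mb D$. Invariance of the Gibbs state will take the place of growth conditions.

\paragraph{The finite system.}
Let $\zeta$ be the lifetime of a Hamiltonian trajectory. The local flow is injective and preserves volume and energy, so
\begin{equation}
\left\langle 1_{t<\zeta}\,|\mb v(t)|\right\rangle\le\left\langle|\mb v(0)|\right\rangle. \label{life}
\end{equation}
Hence $\int_0^{\min(\tau,\zeta)}|\mb v|\,dt$ is almost surely finite, and $\mb z$ stays in a compact set. Conservation of energy then bounds the other variables. So $\zeta>\tau$ almost surely, and the motion is stationary.

\paragraph{The large bath.}
Hamilton's equations are
\[
m\dot{\mb v}=-\nabla\phi-\mb T\mb v+\mb a'^T\dot{\boldsymbol\Gamma},\qquad
\dot{\mb Y}_j=\omega_j\boldsymbol\pi_j-\sqrt{2/\tau}\,\mb a'\mb v,\qquad
\dot{\boldsymbol\pi}_j=-\omega_j\mb Y_j,
\]
where $\boldsymbol\Gamma(t)=\sqrt{2/\tau}\sum_j\int_0^t\mb Y_j\,dt'$. Solving the bath equations gives
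\begin{equation}
\boldsymbol\Gamma(t)=\sqrt2\,\mb W_N(t)-\int_0^tk_N(t-t')\,\mb a'(\mb z(t'))\mb v(t')\,dt', \label{Gamma}
\end{equation}
with
\begin{align*}
\mb W_N(t)&=\frac1{\sqrt\tau}\sum_{j=1}^N\int_0^t\left[\mb Y_j(0)\cos\omega_jt'+\boldsymbol\pi_j(0)\sin\omega_jt'\right]dt',\\
k_N(t)&=\frac4\pi\sum_{j=1}^N\frac{\sin\omega_jt}{2j-1}.
\end{align*}
The $k_N$ are the Fourier sums of a square wave. They are uniformly bounded and tend to $1$ in $L^1(0,\tau)$.

Use the same initial random variables for all $N$. The functions $\tau^{-1/2}\cos\omega_jt$ and $\tau^{-1/2}\sin\omega_jt$ form an orthonormal basis of $L^2(0,2\tau)$. For any such basis, the integrated series with independent standard Gaussian coefficients converges uniformly, almost surely, to a Wiener process \cite{ItoNisio}. Thus $\mb W_N\to\mb W$, and $\mb W$ is independent of $\mb z(0)$ and $\mb v(0)$.

Integration by parts turns the equation for the particle into
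\begin{equation}
m\mb v(t)=m\mb v(0)+\mb a'(\mb z(t))^T\boldsymbol\Gamma(t)
-\int_0^t\left[\nabla\phi+\mb T\mb v+((\mb v\cdot\nabla)\mb a')^T\boldsymbol\Gamma\right]dt'. \label{volterra}
\end{equation}
If $(\mb W_N,k_N)$ is replaced by $(\mb W,1)$, Eqns.~\ref{Gamma} and \ref{volterra} become Eqn.~\ref{langevin}, with the noise written in the equivalent form $\sqrt2\,\mb a'^Td\mb W$. There is no Ito correction, because $\mb z$ is differentiable.

Fix a realization of the noise and a compact time interval on which the limiting solution exists. Let $e_N(t)$ be the largest distance between the two solutions $(\mb z,\mb v)$ up to time $t$. All coefficients are locally Lipschitz, so as long as $e_N\le1$,
\[
e_N(t)\le C\left(\|\mb W_N-\mb W\|_\infty+\|k_N-1\|_{L^1}\right)+C\int_0^te_N\,dt',
\]
with $C$ independent of $N$. Gronwall's inequality gives $e_N\to0$.

By Fatou's lemma Eqn.~\ref{life} also holds for the limiting process, so its position stays in a compact set. There the equation for $\mb v$ is linear with bounded coefficients, and no explosion occurs. The convergence therefore holds on all of $[0,\tau]$, and the limit is stationary.

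\paragraph{The small mass.}
We use the perturbed test function method \cite{PSV}. In terms of $\boldsymbol\eta=\sqrt m\,\mb v$, the generator of Eqn.~\ref{langevin} is
\[
L_m=\frac{\boldsymbol\eta\cdot\nabla_z-\nabla\phi\cdot\nabla_\eta}{\sqrt m}+\frac{\mathcal O}{m},\qquad
\mathcal O=-(\mb M\boldsymbol\eta)\cdot\nabla_\eta+S_{ij}\partial_{\eta_i}\partial_{\eta_j}.
\]
Given $f\in C_c^\infty(\R^n)$, let $\boldsymbol\Theta$ be the symmetric part of the matrix with $(l,j)$ entry $\partial_l[(M^{-1})_{ij}\partial_if]$. Since $\mb S>0$, the matrix
\[
\boldsymbol\Xi=\int_0^\infty e^{-t\mb M^T}\boldsymbol\Theta\,e^{-t\mb M}dt
\]
is smooth, has compact support, and solves $\mb M^T\boldsymbol\Xi+\boldsymbol\Xi\mb M=\boldsymbol\Theta$. Put $f_1=\nabla f\cdot\mb M^{-1}\boldsymbol\eta$ and $f_2=\boldsymbol\eta\cdot\boldsymbol\Xi\boldsymbol\eta$. Then
\[
\mathcal Of_1=-\boldsymbol\eta\cdot\nabla f,\qquad
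\mathcal Of_2=\mathrm{tr}\,\boldsymbol\Theta-\boldsymbol\eta\cdot\boldsymbol\Theta\boldsymbol\eta .
\]
Consequently
\[
L_m(f+\sqrt mf_1+mf_2)=\mathrm{tr}\,\boldsymbol\Theta-\nabla f\cdot\mb M^{-1}\nabla\phi+\sqrt m\,r=L_Mf+\sqrt m\,r,
\]
where $|r|\le C(1+|\boldsymbol\eta|^3)$.

For $m\le1$ let $f_*=f_1+\sqrt mf_2$. In Ito's formula for $f_*^4$, the drift and the rate of quadratic variation are bounded by $1/m$ times a polynomial in $|\boldsymbol\eta|$. Since $\boldsymbol\eta$ is standard Gaussian at all times, Doob's inequality gives $\langle\sup_{t\le\tau}f_*^4\rangle\le C/m$. Using $L_Mf=Lf$ we obtain
\begin{equation}
f(\mb x(t))-\int_0^tLf(\mb x(t'))\,dt'=\mbox{martingale}+e(t),\qquad
\Big\langle\sup_{t\le\tau}|e(t)|\Big\rangle\le C_fm^{1/4}. \label{mart}
\end{equation}

Regard $\mb x$ as a process in the one-point compactification of $\R^n$. On a compact space, a sequence of processes is tight if, for every $f$ in a dense algebra, $f(\mb x(t))$ is the sum of a martingale, the integral of a uniformly bounded process, and an error whose supremum tends to zero in mean (\cite{EK}, Theorems 3.9.1 and 3.9.4). Eqn.~\ref{mart} supplies this for the algebra spanned by $C_c^\infty$ and the constants.

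Every limit point has continuous paths and initial density $\rho$, and by Eqn.~\ref{mart} it solves the martingale problem for $L$. As $\mb G$ and $\mb g$ are locally Lipschitz, this fixes its law up to the exit from any ball \cite{SV}. Since Eqn.~\ref{sde} does not explode, the limit is its stationary solution.

\paragraph{Degenerate noise and other initial states.}
For general $\mb D$, replace $(\mb D,\mb G)$ by $(\mb D+\delta\mb I,\mb G-\delta\nabla\phi)$, keeping $\rho$. The current is unchanged. Everything up to Eqn.~\ref{mart} used only $\nabla\cdot\mb J=0$, so that equation holds for the modified generator. For each $f$, this generator applied to $f$ differs from $Lf$ by $O(\delta)$ uniformly.

Choose a countable family of test functions that approximates every $f\in C_c^\infty$ in the $C^2$ norm with supports in a common ball. For $\delta=1/l$, take $m$ so small that the bound in Eqn.~\ref{mart} is below $1/l$ for the first $l$ of them. The tightness argument and the identification of the limit then apply as $l\to\infty$. Finally, take $N$ so large that the Hamiltonian and Langevin paths are within $1/l$ of each other with probability at least $1-1/l$.

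A bounded continuous weight depending on $\mb x(0)$ preserves convergence in law. Since $\mb x(0)$ always has density $\rho$, the weight $\rho_0/\rho$ can be approximated by such weights in $L^1(\rho)$, uniformly along the sequence. This proves Result 2.

\subsection{Necessity of the extra coordinate}\label{sec:nogo}
We now take $n=3$ and $\mb D=\mb I$, and suppose that a realization with $k=0$ exists. Comparison of $L_M$ with $L$ forces $\mb M^{-1}=\mb I+\mb Q$, with $Q_{ij}=\epsilon_{ijl}q_l$ a solution of Eqn.~\ref{Q}. By Eqn.~\ref{inverse}, $\mb T=-\mb Q/(1+|\mb q|^2)$. Thus $\mb q$ and the magnetic field $\mb B=\nabla\times\mb A$ satisfy
\begin{equation}
\nabla\times(\rho\mb q)=\mb J,\qquad \nabla\cdot\mb B=0,\qquad \mb B=\frac{\mb q}{1+|\mb q|^2}. \label{PM}
\end{equation}
The nonlinearity is that of the Perona--Malik equation \cite{Perona}, and the system changes type at $|\mb q|=1$. We must exclude all solutions, with no boundary condition and no bound on $\mb q$.

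Eqn.~\ref{PM} is unchanged when $\rho$ and $\mb J$ are multiplied by the same constant, so we do not normalize $\rho$. Let $\rho$ be smooth and positive, equal to $1$ for $1\le|\mb x|\le20$, and equal to $e^{-|\mb x|^2/2}$ for large $|\mb x|$. Let
\[
\Lambda=\int_{|\mb x|<1}\rho\,d\mb x
\]
be the weight of the central well. Let $d(\mb x)$ be the distance to the circle $x_1^2+x_2^2=100$, $x_3=0$. Let $\mb J$ be a smooth axisymmetric azimuthal current, supported in $d<1$, with flux $\mathcal I>0$ through a cross section of this ring. Such a current is divergence free. The system
\begin{equation}
d\mb x=(-\nabla\phi+\mb J/\rho)\,dt+\sqrt2\,d\mb W \label{counter}
\end{equation}
has drift $-\mb x$ outside a ball and meets all our assumptions.

\medskip\noindent{\bf Result 3.} {\it There is an absolute constant $\Lambda_*$ with the following property. For every such $\rho$ with $\Lambda>\Lambda_*$, and all sufficiently large $\mathcal I$, Eqn.~\ref{PM} has no $C^1$ solution. Hence Eqn.~\ref{counter} has no realization without extra coordinates.}
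\medskip

A different scalar potential would not help. Its Boltzmann factor would be a positive stationary solution of the Fokker--Planck equation, and for a recurrent elliptic diffusion such a solution is unique up to a factor \cite{Pinsky}.

The idea of the proof is that a strong ring current makes $|\mb q|$ large in most of the well, and the magnetic flux that can enter the well is too small to allow this. Define
\[
P=\tfrac12\ln(1+|\mb q|^2),\qquad \mb R=\mb q\mb B^T,\qquad \theta=\mathrm{tr}\,\mb R=1-e^{-2P}.
\]
The matrix $\mb R$ is symmetric and nonnegative, has rank at most one, and has norm $\theta<1$. Also $|\mb q|\le e^P$ and $|\mb B|\le e^{-P}$. From $\nabla\cdot\mb B=0$ we have $\partial_jR_{ij}=B_j\partial_jq_i$, while $\partial_iP=B_j\partial_iq_j$. This gives the stress balance
\begin{equation}
\nabla P=\nabla\cdot\mb R+\mb B\times(\nabla\times\mb q). \label{stress}
\end{equation}
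The last term vanishes in the connected region
\[
\Omega=\{1<|\mb x|<20,\ d>1\}.
\]
Below, $C$ denotes constants independent of $\rho$, $\mb J$ and $\mb q$, and $P_{x,r}$ is the mean of $P$ over the ball $B(x,r)$. We use three estimates.

The first is Ne\v{c}as' inequality \cite{Necas}. On a bounded connected Lipschitz domain, a relation $\nabla P=\nabla\cdot\mb R+\mb e$ implies
\begin{equation}
\|P-\mbox{mean of }P\|_{L^4}\le C\left(\|\mb R\|_{L^4}+\|\mb e\|_{L^4}\right), \label{necas}
\end{equation}
where $C$ depends only on the domain.

The second is a monotonicity formula. Multiply Eqn.~\ref{stress} by the radius vector of a ball in $\Omega$, and integrate by parts. With $\mb n$ the unit normal, and with brackets denoting spatial means, this gives
\[
\langle P\rangle_{\rm sphere}-\langle P\rangle_{\rm ball}
=\langle\mb n\cdot\mb R\mb n\rangle_{\rm sphere}-\tfrac13\langle\theta\rangle_{\rm ball}\ge-\tfrac13 .
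\]
The left side equals $(r/3)\,dP_{x,r}/dr$. Therefore
\begin{equation}
P_{x,r}\le P_{x,r_0}+\ln(r_0/r)\qquad\mbox{if }r\le r_0\mbox{ and }B(x,r_0)\subset\Omega. \label{mono}
\end{equation}

The third is proved in Sec.~\ref{sec:exp}. If $B(x,2r)\subset\Omega$, then
\begin{equation}
\frac1{r^3}\int_{B(x,r)}\exp\left(\tfrac{21}{20}\,|P-P_{x,r}|\right)\le C. \label{exp}
\end{equation}
It is essential that the exponent exceeds one.

Let $c$ be the mean of $P$ over $\Omega$. Put $\Omega_1=\{2\le d\le3\}$ and $\Omega_2=\{2\le|\mb x|\le3\}$. By Eqn.~\ref{necas}, $|P_{x,1/4}-c|\le C$ whenever $x$ is within $1/4$ of these sets. Covering them by finitely many balls and using Eqn.~\ref{exp}, we get
\begin{equation}
\int_{\Omega_1}|\mb q|\le Ce^c,\qquad \|\mb B\|_{L^{21/20}(\Omega_2)}\le Ce^{-c}. \label{two}
\end{equation}
By Stokes' theorem $\mb q$ has circulation $\mathcal I$ around every meridian circle in $\Omega_1$. Integration over these circles gives
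\begin{equation}
\mathcal I\le Ce^c. \label{circ}
\end{equation}

In the ball $|\mb x|<9$ the current vanishes, so $\rho\mb q=\nabla f$ for some function $f$. For $x$ within $1/4$ of $\Omega_2$ and $r\le1/4$, Eqns.~\ref{exp} and \ref{mono} give
\[
\frac1{r^3}\int_{B(x,r)}|\nabla f|\le Ce^{P_{x,r}}\le\frac{Ce^c}r .
\]
By Poincar\'e's inequality, the mean oscillation of $f$ on every such ball is at most $Ce^c$. The John--Nirenberg inequality \cite{JN} bounds the $L^p$ oscillation on a ball, for any finite $p$, by a constant times the largest mean oscillation on its sub-balls. Applying it on a finite overlapping cover of the connected set $\Omega_2$, and adjusting the additive constant in $f$, we find
\[
\|f\|_{L^{21}(\Omega_2)}\le Ce^c .
\]

Take a fixed smooth $\chi\ge0$ that equals $1$ for $|\mb x|\le2$ and $0$ for $|\mb x|\ge3$. Since $\rho\theta=\mb B\cdot\nabla f$ and $\nabla\cdot\mb B=0$, H\"older's inequality and Eqn.~\ref{two} yield
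\begin{equation}
\int_{|\mb x|<1}\rho\theta\le\int\chi\,\mb B\cdot\nabla f=-\int_{\Omega_2}f\,\mb B\cdot\nabla\chi\le Ce^ce^{-c}\equiv\Lambda_*. \label{trap}
\end{equation}
This defines the absolute constant $\Lambda_*$.

Finally, in $|\mb x|<4$ we have $\nabla\times\mb q=\nabla\phi\times\mb q$, so the last term of Eqn.~\ref{stress} is bounded by $|\nabla\phi|$. Apply Eqn.~\ref{necas} on this ball and on $\Omega$, and compare the two means on $\Omega_2$. This gives $\|P-c\|_{L^4(|\mb x|<4)}\le C_\rho$, where $C_\rho$ denotes constants that depend on $\rho$ only. The part of the well where $P<c/2$ thus has volume at most $C_\rho c^{-4}$. Together with Eqn.~\ref{trap},
\[
\Lambda=\int_{|\mb x|<1}\rho\,(\theta+e^{-2P})\le\Lambda_*+\Lambda e^{-c}+C_\rho c^{-4}.
\]
If $\Lambda>\Lambda_*$, this bounds $c$ in terms of $\rho$. Eqn.~\ref{circ} then bounds $\mathcal I$, which is Result 3.

\subsection{The exponential estimate}\label{sec:exp}
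It remains to derive Eqn.~\ref{exp} from $\nabla P=\nabla\cdot\mb R$. The John--Nirenberg inequality gives such a bound only with an unspecified small exponent. We use instead a Bellman function along the heat flow, a method that goes back to Burkholder and to Petermichl and Volberg \cite{Burkholder,PV}. An exact divergence will be added to improve the exponent.

By scaling take $r=1$. Let $0\le\chi\le1$ be a fixed smooth function, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. Put
\[
\Pi=\chi\,(P-P_{x,1}-\theta/3),\qquad \boldsymbol\Sigma=\chi\,(\mb R-\theta\mb I/3).
\]
The matrix $\boldsymbol\Sigma$ is symmetric and traceless, and $\sigma\equiv\Sigma_{ij}\Sigma_{ij}\le2/3$. Moreover
\begin{equation}
\nabla\Pi=\mb p+\mb E,\qquad \mb p\equiv\nabla\cdot\boldsymbol\Sigma, \label{pE}
\end{equation}
with $\mb E=(P-P_{x,1})\nabla\chi-\mb R\nabla\chi$. Eqn.~\ref{necas} gives $\|\Pi\|_{L^4}+\|\mb E\|_{L^4}\le C$.

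Regard these fields as defined on a flat torus of side $5$, and evolve them by $\partial_t=\Delta$ for $0\le t\le1$. Eqn.~\ref{pE} and the stated properties of $\boldsymbol\Sigma$ are preserved. The heat kernel bounds give
\begin{equation}
\|\mb E(t)\|_\infty\le Ct^{-3/8},\qquad \|\Pi(1)\|_\infty\le C. \label{heat}
\end{equation}
For $\lambda=\pm21/20$ define
\[
\mathcal U(t)=\int e^{\lambda\Pi}F(\sigma),\qquad F(\sigma)=1-\sigma-\sigma^2/2\in[1/9,1].
\]
With $\mb s=\nabla\sigma/2$, the chain rule gives
\begin{equation}
-\tfrac12\dot{\mathcal U}=\int e^{\lambda\Pi}\Big[\tfrac12\lambda^2F|\nabla\Pi|^2-2\lambda(1+\sigma)\nabla\Pi\cdot\mb s-2|\mb s|^2-(1+\sigma)|\nabla\boldsymbol\Sigma|^2\Big]. \label{Udot}
\end{equation}

Separate the curl of $\boldsymbol\Sigma$ into its trace and a trace-free tensor $K$:
\[
\partial_k\Sigma_{li}-\partial_l\Sigma_{ki}=\tfrac12(\delta_{ki}p_l-\delta_{li}p_k)+K_{kli}.
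\]
Taking squared norms gives $2|\nabla\boldsymbol\Sigma|^2-2\,\partial_k\Sigma_{li}\,\partial_l\Sigma_{ki}=|\mb p|^2+|K|^2$. The vector $V_k=\Sigma_{ki}p_i-\Sigma_{li}\partial_l\Sigma_{ki}$ therefore satisfies
\begin{align*}
\nabla\cdot\mb V&=|\mb p|^2-\partial_k\Sigma_{li}\,\partial_l\Sigma_{ki}=\tfrac32|\mb p|^2+\tfrac12|K|^2-|\nabla\boldsymbol\Sigma|^2,\\
V_k+s_k&=\tfrac32\Sigma_{ki}p_i+\Sigma_{li}K_{kli}.
\end{align*}
Subtract $0=\int\nabla\cdot(e^{\lambda\Pi}\mb V)$ from Eqn.~\ref{Udot}.

We also have $|\nabla\boldsymbol\Sigma|^2\ge\frac35|\mb p|^2$. Indeed, $|\mb p|^2$ is the contraction of $\partial_k\Sigma_{il}$ with the tensor $\frac12(\delta_{ki}p_l+\delta_{kl}p_i)-\frac13\delta_{il}p_k$, whose squared norm is $\frac53|\mb p|^2$. It follows that $-\frac12\dot{\mathcal U}\le\int e^{\lambda\Pi}\mathcal E$, where
\begin{align*}
\mathcal E={}&\tfrac12\lambda^2F|\nabla\Pi|^2-\lambda(1+2\sigma)\nabla\Pi\cdot\mb s-2|\mb s|^2-(\tfrac32+\tfrac35\sigma)|\mb p|^2-\tfrac12|K|^2\\
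&-\lambda\,\partial_k\Pi\left(\tfrac32\Sigma_{ki}p_i+\Sigma_{li}K_{kli}\right).
\end{align*}

First put $\mb E=0$, so that $\nabla\Pi=\mb p$, and regard $\mathcal E$ as a quadratic form in independent variables $(\mb p,\mb s,K)$. The part of $p_k\Sigma_{li}$ that is antisymmetric in $k,l$ has squared norm $\frac12(\sigma|\mb p|^2-|\boldsymbol\Sigma\mb p|^2)$. Removing its trace subtracts a further $\frac14|\boldsymbol\Sigma\mb p|^2$. For $|\mb p|=1$ and $\nu=|\boldsymbol\Sigma\mb p|$, maximization over $\mb s$ and $K$ thus gives
\[
\mathcal E\le\lambda^2\left[\frac F2+\frac{(1+2\sigma)^2}8+\frac\sigma4-\frac{3\nu^2}8\right]+\frac32|\lambda|\nu-\frac32-\frac{3\sigma}5 .
\]
Since $\boldsymbol\Sigma$ is traceless, $\nu\le\sqrt{2\sigma/3}\le2/3$. The right side increases with $\nu$ in this range, so
\[
\mathcal E\le\lambda^2\left(\frac58+\frac{\sigma^2}4\right)+|\lambda|\sqrt{\frac{3\sigma}2}-\frac32-\frac{3\sigma}5 .
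\]
This increases with $\sigma$ on $[0,2/3]$, because the derivative of the square root is at least $3/4$. At $\sigma=2/3$ its value is
\[
\frac{53}{72}\left(\frac{21}{20}\right)^2+\frac{21}{20}-\frac{19}{10}<-0.03 .
\]
For $\mb p=0$ the form is $-2|\mb s|^2-\frac12|K|^2$. It is therefore negative definite, uniformly over the compact set of allowed $\boldsymbol\Sigma$.

The terms containing $\mb E$ are bounded by $C|\mb E|(|\mb E|+|\mb p|+|\mb s|+|K|)$. Hence $\mathcal E\le C|\mb E|^2$ in general. By Eqn.~\ref{heat} and $F\ge1/9$, we get $-\dot{\mathcal U}\le Ct^{-3/4}\mathcal U$. Since $t^{-3/4}$ is integrable, $\mathcal U(0)\le C\,\mathcal U(1)\le C$. The two signs of $\lambda$ together give Eqn.~\ref{exp}, and the proof of Result 3 is complete.

\section{Examples}
As a nonlinear example that can be treated in closed form, consider a damped Euler top with random forcing,
\[
d\mb x=(-\mb x+\mb F)\,dt+\sqrt2\,d\mb W,\qquad
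\mb F=(\alpha_1x_2x_3,\ \alpha_2x_3x_1,\ \alpha_3x_1x_2),
\]
with $\alpha_1+\alpha_2+\alpha_3=0$. Since $\mb x\cdot\mb F=\nabla\cdot\mb F=0$, we have $\rho\propto e^{-r^2/2}$ with $r=|\mb x|$, and $\mb J=\rho\mb F$. Eqn.~\ref{w} gives
\[
\mb w=-\psi\mb F,\qquad \psi=\frac2{r^4}\left(e^{r^2/2}-1-\frac{r^2}2\right).
\]
The quantities that enter Eqn.~\ref{S} are
\begin{align*}
\kappa&=r^2\psi^2|\mb F|^2,& \mb h&=-\frac{\psi\mb F}{1+\kappa},\\
\gamma&=1+(1+\kappa)r^2,& \mb S_0&=\mb I-\frac{\psi^2\left(|\mb F|^2\mb x\mb x^T+r^2\mb F\mb F^T\right)}{1+\kappa}.
\end{align*}
Without the extra angle, the magnetic field in this gauge would be $\mb x\times\mb h$. Its divergence is
\[
\tfrac14\left[(\alpha_3-\alpha_2)x_1^2+(\alpha_1-\alpha_3)x_2^2+(\alpha_2-\alpha_1)x_3^2\right]+O(r^4),
\]
so it has no vector potential unless $\mb F=0$. With the extra angle, the top is a limit of the Hamiltonian systems in Eqn.~\ref{H}.

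As a second example, let $\mb x$ lie on a torus of any dimension, with $\mb D$ positive definite. This includes the driven ring considered in \cite{Xing}. If there is a net current around the torus, Eqn.~\ref{Q} has no periodic solution, because the integral of $\partial_j(\rho Q_{ij})$ vanishes.

We first append an independent Ornstein--Uhlenbeck coordinate $\xi$, with potential $\xi^2/2$ and unit diffusion coefficient. The enlarged system has density $\rho e^{-\xi^2/2}$ and current $(\mb Je^{-\xi^2/2},0)$. Direct differentiation shows that Eqn.~\ref{Q} is solved by
\[
\mb Q=\mb e_\xi\wedge\mb w,\qquad \mb w=-\frac{(\mb J,0)}{\rho}\,e^{\xi^2/2}\int_0^\xi e^{-t^2/2}dt .
\]
This has the form of Eqn.~\ref{gauge} with $u=\xi$. Sections \ref{sec:lift} and \ref{sec:map} then apply with $|\mb x|^2/2$ replaced by $\xi$. A driven periodic system is thus realized with two extra coordinates and a {\it uniform} magnetic field in the $(\xi,y)$ plane.

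\section{Discussions and conclusions}
We have shown that the correspondence between nonequilibrium steady states and Gibbs states proposed in \cite{Xing} holds for whole trajectories once one angle is added. For nondegenerate noise on $\R^n$, no extra coordinate is needed when $n=2$, and one suffices for every $n$. Result 3 shows that the number cannot be lowered to zero when $n=3$. The smallest number that works in all dimensions is therefore exactly one.

The three parts of the Hamiltonian have separate roles. The scalar potential fixes the stationary density. The magnetic field, which is the same for all systems, breaks time reversal symmetry. The coupling to the bath contains the diffusion matrix and the current. Reversing the field replaces $\mb M$ by $\mb M^T$, and hence $\mb J$ by $-\mb J$. The time-reversed diffusion is thus obtained from the same particle and the same bath, as in the Onsager--Casimir relations.

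There are limitations. As in earlier work, the construction needs the stationary density as input. In Result 2 the bath must grow fast enough relative to $1/m$, and we have not estimated how fast. Result 3 excludes exact realizations of the form in Eqn.~\ref{langevin}, which is the form used in \cite{Xing}. It does not exclude approximating sequences in which $\mb S$ and $\mb A$ vary, or Hamiltonians of other types. Its proof is specific to three dimensions, and we leave open whether the extra coordinate is also necessary for each $n\ge4$.

\end{document}
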